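# Sharp regularity of semigroups of SDEs driven by anisotropic Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $dX_t=A(X_{t-})\,dZ_t$, where $A$ is bounded, Lipschitz and nondegenerate, and $Z$ has independent coordinates with scaling indices between $\alpha$ and $\beta$. Kulczycki and Ryznar proved that the semigroup is Hölder continuous of every order $\gamma<\alpha$, $\gamma\le1$, provided the coordinates have the same law or $\alpha>2\beta/3$. We remove every relation between the indices and find the optimal modulus of continuity. It is $r$ for $\alpha>1/2$, $r\log(1/r)$ for $\alpha=1/2$, and $r^{2\alpha}$ for $\alpha<1/2$. In particular, the gradient estimate can fail for cylindrical stable noise when $\alpha\le1/2$, which answers a question of Chen, Hao and Zhang. The method also covers drifts, Hölder coefficients, and noises with dependent coordinates.

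## 1. Introduction

We study the equation
$$dX_t=b(X_t)\,dt+A(X_{t-})\,dZ_t,\qquad X_0=x\in\mathbb R^d,\tag{1}$$
and its semigroup $P_tf(x)=\mathbb E^xf(X_t)$. The matrices $A$ and $A^{-1}$ are bounded.

### 1.1 Known results

Suppose that $Z$ has independent symmetric coordinates, with lower scaling index $\alpha$ and upper scaling index $\beta$.

* Kulczycki and Ryznar [KR, Theorem 1.1], extending [KRS], take $A$ Lipschitz and $b=0$. They prove
$$|P_tf(x)-P_tf(y)|\le Ct^{-\gamma/\alpha}|x-y|^\gamma\|f\|_\infty,\qquad \gamma\in(0,\alpha)\cap(0,1].$$
They need regular Lévy densities, and either equal laws of the coordinates or $\beta/\alpha<3/2$.
* Kulczycki, Kulik and Ryznar [KKR1] allow $\eta$-Hölder $A$ and irregular Lévy measures. For unequal laws they require, among other things, $\beta/\alpha<1+\eta$, hence $\beta<2\alpha$. They obtain weak uniqueness, densities, and the same range of $\gamma$, with a small loss in the power of $t$. A drift is added in [KKR2].
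* Chen, Hao and Zhang [CHZ] treat Lipschitz $A$ when all coordinates are stable with the *same* index $\alpha$. For $b=0$ they obtain regularity of every order below $\alpha+\min(\alpha,1)$. They prove the gradient estimate, and allow a drift, only for $\alpha>1/2$. They pose the removal of this restriction as an open problem [CHZ, Remark 1.2(iii)].

Related estimates are known for additive noise [KPP], and for Lévy measures that dominate an absolutely continuous stable one [LW]. To my knowledge, no estimate of the above type was known for non-diagonal Lipschitz $A$ and stable coordinates with $\beta\ge2\alpha$. Nor was any of the exponents known to be optimal.

### 1.2 New results

Let $Z=Z^\circ+L$ be a Lévy process in $\mathbb R^d$ with Lévy measure $\nu$. Here $Z^\circ$ is the compensated sum of the jumps of size at most $1$, and $L$ is the sum of the other jumps. Fix $K\ge1$, $\alpha\in(0,2)$, $\rho\ge0$ and $\eta,\chi\in(0,1]$. We use the following assumptions.

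**(N)** For each $r\in(0,1]$ there is a measure $\nu_r\le\nu$, carried by $\{|z|\le r\}$, such that
$$K^{-1}r^{2-\alpha}\le\int\langle e,z\rangle^2\,\nu_r(dz)\le Kr^{2-\alpha}\qquad\text{for all }|e|=1.$$

**(T)** $\nu(|z|>R)\le KR^{-\rho}$ for $R\ge1$.

**(C)** $|A|,|A^{-1}|,|b|\le K$, and
$$|A(x)-A(y)|\le K|x-y|^\eta,\qquad |b(x)-b(y)|\le K|x-y|^\chi.$$

Condition (T) is no restriction when $\rho=0$. Condition (N) is only a lower bound on $\nu$, since it survives the addition of any Lévy measure. For independent coordinates with Lévy measures $\nu^i$, it holds for some $K$ as soon as
$$\int_{|z|\le r}z^2\,\nu^i(dz)\ge cr^{2-\alpha},\qquad 0<r\le1,\quad i=1,\dots,d.\tag{2}$$
To see this, restrict each $\nu^i$ to $[-r,r]$ and multiply it by the constant that gives equality in (2).

For $g>0$, put $\omega_g(v)=1$ for $v\ge1$. For $0\le v\le1$, put
$$\omega_g(v)=\begin{cases}v^g,&g<1,\\ v\log(e/v),&g=1,\\ v,&g>1.\end{cases}$$
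Our goal is the following estimate, for all bounded Borel $f$, all $t>0$ and all $x,y$:
$$|P_tf(x)-P_tf(y)|\le C\|f\|_\infty\;\omega_g\!\left(\frac{|x-y|}{(t\wedge1)^{1/\alpha}}\right).\tag{3}$$

**Theorem 1.** *Assume (N), (T) and (C) with $\eta=\chi=1$. Then (3) holds with $g=\alpha+\rho$ and $C=C(d,\alpha,\rho,K)$. Moreover, $X_t$ has a density for every $t>0$.*

**Corollary 2.** *Under assumptions (A0) and (Z0) of [KR], with no relation between $\alpha$ and $\beta$, estimate (3) holds with $g=2\alpha$. In particular, if $\alpha>1/2$, then $\|\nabla P_tf\|_\infty\le C(t\wedge1)^{-1/\alpha}\|f\|_\infty$.*

Neither the upper scaling condition nor the regularity of the Lévy densities in (Z0) is needed. If the jumps are bounded, Theorem 1 gives the gradient estimate for every $\alpha\in(0,2)$.

For Hölder coefficients we need one more assumption.

**(B)** There is $p\in(0,2]$ such that
$$\int_{|z|\le1}|z|^p\,\nu(dz)\le K,\qquad p(1-\eta)<\alpha,\qquad 1-\chi<\alpha.$$
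If $p<1$, the measure $\nu$ is symmetric.

**Theorem 3.** *Assume (N), (T), (C) and (B). Then (1) has a weak solution, and the following hold.*

*(a) If $p(1-\eta)<1$, the solution is unique in law and $X_t$ has a density for every $t>0$.*

*(b) Whenever uniqueness in law holds, (3) holds with $g=\alpha+\eta\rho$ if $p\ge1$, and with $g=\min(p,\alpha+\eta\rho)$ if $p<1$. The constant depends only on $d,\alpha,\rho,\eta,\chi,p,K$.*

Theorem 1 is the case $\eta=\chi=1$, $p=2$. Throughout, $K$ is taken large enough that also $\int_{|z|\le1}|z|^2\nu(dz)\le K$, so that (B) is automatic in this case.

As an example, let the coordinates be independent, symmetric and $\alpha_i$-stable, with $\alpha=\min\alpha_i$ and $\beta=\max\alpha_i$. Then $\rho=\alpha$. If
$$\eta>1-\alpha/\beta,\qquad\chi>1-\alpha,$$
then (B) holds for every $p\in(\beta,2]$ with $p(1-\eta)<\alpha$. This condition on $\eta$ is weaker than the condition $\eta>\beta/\alpha-1$ of [KKR1] whenever $\alpha<\beta$, and it can always be met.

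Taking $p$ close to $\beta$ gives uniqueness in law if also $\beta(1-\eta)<1$, which is automatic for $\alpha\le1$. Taking $p$ close to its upper limit gives the modulus $\omega_{\alpha(1+\eta)}$, because $\alpha(1+\eta)(1-\eta)<\alpha$. This modulus is optimal.

**Theorem 4.** *Let $d\ge2$, and let the coordinates of $Z$ be independent with characteristic exponents $|\theta|^{\alpha_i}$. Put $\alpha=\alpha_1$. Let $\eta\in(0,1]$ satisfy $\alpha(1+\eta)\le1$, and take*
$$b=0,\qquad A(x)=I+a(x_1)\,e_2e_1^{T},\qquad a(s)=(1-|s-1|)_+^\eta,\qquad f(x)=\cos x_2 .$$
*Then for every $t>0$,*
$$\liminf_{r\downarrow0}\frac{|P_tf(0)-P_tf(-re_1)|}{\omega_{\alpha(1+\eta)}(r)}>0.$$
*If $\eta=1$ and $\alpha<1/2$, the same holds for every $a\in C_c^\infty(\mathbb R)$ with $a(s)=s$ near $0$.*

Thus the modulus in Corollary 2 is sharp, including the logarithm. The scale $t^{1/\alpha}$ is also sharp, as one sees from stable noise with $A=I$ and $f=1_{\{x_1>0\}}$.

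For the problem in [CHZ], the restriction $\alpha>1/2$ cannot be removed from the gradient estimate, by Theorem 4. It can be removed from the Hölder estimate with drift for bounded $f$, by Theorem 3.

We do not address the time-dependent coefficients or heat kernel expansions of [KKR1], nor the regularity of order above one in [CHZ]. For equal laws, [KKR1] also allows values of $\eta$ that (B) may exclude.

### 1.3 Method

Given two points at distance $r$, we run the equation for time $r^\alpha$. We extract from the noise a small part that has size $r$ in every direction over this time, and couple the *total increments* of this part. The rest of the noise, however active, is shared by the two solutions. It therefore acts on their difference only through $A(X)-A(Y)$. This is why Lipschitz coefficients need no balance condition.

Several ingredients are borrowed. Splitting the noise into a coupled and a shared part is familiar for diffusions [PW]. The three-valued coupling is Mineka's coupling of random walks, which is applied to single jumps in [LuW, LW]. Section 4 doubles the variables in the spirit of [IL]. The last step of the density proof is the smoothing argument of Debussche and Romito, as used in [DF].

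## 2. Preliminaries

**Proof of Corollary 2 from Theorem 1.** Assumption (A0) says that $A$ is bounded and Lipschitz with determinant bounded below, so (C) holds. Put $h_i(r)=\int(1\wedge z^2r^{-2})\,\nu^i(dz)$. By [KR, Section 2], the lower scaling condition in (Z0) gives
$$h_i(\lambda r)\ge C_1\lambda^{-\alpha}h_i(r),\qquad r>0,\quad0<\lambda\le1.$$
Hence $\nu^i(|z|>R)\le h_i(R)\le CR^{-\alpha}$ for $R\ge1$. This is (T) with $\rho=\alpha$. Also $h_i(r)\ge cr^{-\alpha}$ for $r\le1$. Fix $\lambda$ with $C_1\lambda^{-\alpha}\ge2$. Then
$$2h_i(r)\le h_i(\lambda r)\le(\lambda r)^{-2}\int_{|z|\le r}z^2\,\nu^i(dz)+h_i(r),$$
and (2) follows. ∎

From now until the end of Section 5 we assume (N), (T), (C) and (B). Constants $c,C>0$ depend only on $d$, $K$ and the exponents, unless we say otherwise. Put
$$\sigma=\min\{\alpha\eta/2,\ \alpha/p+\eta-1,\ \alpha+\chi-1\}>0.$$
The *truncated equation* is (1) with $Z^\circ$ in place of $Z$. We write $[f]_\theta$ for the Hölder seminorm of order $\theta$.

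**Lemma 5.** *Let $V$ be a centred pure-jump Lévy process relative to some filtration. Assume that its Lévy measure is at most $1_{\{|z|\le1\}}\nu$, and is symmetric if $p<1$. Let $0<\ell\le1$ and $\tau\le\ell^\alpha$. Let $H,h$ be bounded predictable processes and $D\ge0$ a random variable such that, for $s\le\tau$,*
$$|H_s|\le2K(D+\ell)^\eta,\qquad|h_s|\le2K(D+\ell)^\chi.$$
*Then*
$$\mathbb E\sup_{s\le\tau}\Big|\int_0^sH\,dV+\int_0^sh_u\,du\Big|^p\le C\ell^{p\sigma}(\ell^p+\mathbb ED^p).$$

*Proof.* We have
$$\mathbb E\sup_{s\le\tau}\Big|\int_0^sH\,dV\Big|^p\le C\,\mathbb E\sum_{s\le\tau}|H_s\Delta V_s|^p\le C\int_0^\tau\mathbb E|H_s|^p\,ds.$$
For $p\ge1$, the first inequality follows from the Burkholder–Davis–Gundy inequality and $p\le2$. For $p<1$, symmetry makes $V$ the absolutely convergent sum of its jumps, and we use subadditivity of $u\mapsto u^p$. The second inequality is the compensation formula.

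Now $(D+\ell)^\eta\le\ell^{\eta-1}(D+\ell)$, and likewise for $\chi$. So the expectation in the lemma is at most
$$C\big(\ell^{\alpha-p(1-\eta)}+\ell^{p(\alpha+\chi-1)}\big)\,\mathbb E(D+\ell)^p .\qquad∎$$

## 3. The coupling

**Lemma 6.** *There are $a_0,c_0>0$ with the following property. Let $r\in(0,1]$ and $\tau=r^\alpha$. There is a measure $\mu\le1_{\{|z|\le1\}}\nu$, symmetric if $\nu$ is, with $\int|z|^2\mu(dz)\le Cr^{2-\alpha}$. For every vector $h$ with $|h|\le a_0r$, there are two copies $W,W'$ on $[0,\tau]$ of the centred pure-jump Lévy process with Lévy measure $\mu$, and a random variable $\xi\in\{-1,0,1\}$, such that*
$$W_\tau-W'_\tau=\xi h,\qquad\mathbb P(\xi=1)=\mathbb P(\xi=-1)=c_0.$$

*Proof.* If $\nu$ is symmetric, replace each $\nu_r$ by its symmetrisation. Put
$$\mu=\sum_{k\ge0}w_k\,\nu_{2^{-k}r},\qquad w_k=(1-2^{-\alpha/2})2^{-k\alpha/2}.$$
Since $\sum w_k=1$, we have $\mu\le\nu$, and the second moment bound follows from (N).

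For $|\theta|\ge1$, choose $k\ge0$ with $2^{k-1}<|\theta|\le2^k$. Since $1-\cos s\ge s^2/3$ for $|s|\le1$,
$$\tau\int\big(1-\cos\langle\theta,z/r\rangle\big)\,\mu(dz)\ge\frac{w_k}{3K}\,r^{\alpha-2}|\theta|^2(2^{-k}r)^{2-\alpha}\ge c|\theta|^{\alpha/2}.$$
By Fourier inversion, $W_\tau/r$ has a density $\pi$ with $\|\nabla\pi\|_\infty\le C$. Also $\mathbb E|W_\tau/r|^2\le C$, so $\pi$ has mass at least $1/2$ in a ball of fixed radius. Hence $\pi(z_0)\ge c$ at some point $z_0$. It follows that $\pi\ge2c_1$ on $B(z_0,2a_0)$, with $a_0,c_1>0$ independent of $r$.

Let $m$ be $c_1$ times Lebesgue measure on $B(z_0,a_0)$. Let $c_0$ be its mass, and let $m'$ be its translate by $h/r$. Then $m+m'\le\pi$ as measures. Define the law of $(W_\tau/r,\,W'_\tau/r,\,\xi)$ as the sum of three measures:

* the image of $m$ under $z\mapsto(z+h/r,\,z,\,1)$;
* the image of $m$ under $z\mapsto(z,\,z+h/r,\,-1)$;
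* the image of $\pi-m-m'$ under $z\mapsto(z,\,z,\,0)$.

The first two marginals both equal $\pi$. Finally, sample each path from the conditional law of the Lévy process given its endpoint. ∎

**Lemma 7.** *Suppose in addition that $A$ and $b$ are Lipschitz. There are $r_0,\delta\in(0,1/2]$ with the following property. If $0<r=|x-y|\le r_0$ and $\tau=r^\alpha$, then the solutions $X,Y$ of the truncated equation started at $x,y$ can be coupled on $[0,\tau]$ so that*
$$\mathbb E\sup_{s\le\tau}|X_s-Y_s|^p\le Cr^p,\qquad|X_\tau-Y_\tau|\le r(1+\delta\xi+\zeta).$$
*Here $\xi$ is as in Lemma 6, $\zeta\ge0$, and $\mathbb E\zeta^p\le Cr^{p\sigma}$. The constants do not depend on the additional Lipschitz bounds.*

*Proof.* Put $\delta=\min(1/2,a_0/K)$ and apply Lemma 6 with $h=\delta A(x)^{-1}(x-y)$. Let $V$ be a centred pure-jump Lévy process with Lévy measure $1_{\{|z|\le1\}}\nu-\mu$, independent of $(W,W',\xi)$. Both $W+V$ and $W'+V$ have the law of $Z^\circ$. Let $X$ and $Y$ be the strong solutions driven by them. Then
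$$X_s-Y_s=x-y+A(x)(W_s-W_s')+R_s+S_s,\tag{4}$$
where
$$R_s=\int_0^s\big(A(X_{u-})-A(x)\big)\,dW_u-\int_0^s\big(A(Y_{u-})-A(x)\big)\,dW'_u,$$
$$S_s=\int_0^s\big(A(X_{u-})-A(Y_{u-})\big)\,dV_u+\int_0^s\big(b(X_{u-})-b(Y_{u-})\big)\,du.$$

The pair $(W,W')$ need not be a Lévy process, so we specify the filtrations. The two integrals in $R$ are taken in the filtrations of $(W,V)$ and of $(W',V)$ respectively. For $S$ we use
$$\mathcal G_s=\sigma(W_u,W_u':u\le\tau)\vee\sigma(V_u:u\le s).$$
In this filtration $V$ is a Lévy process and $X,Y$ are adapted. The integrals $\int A(X_-)\,dV$ and $\int A(Y_-)\,dV$ are limits in probability of Riemann sums, so they do not change when we pass to $(\mathcal G_s)$. This justifies (4).

The coefficients are bounded and $r^2\le\tau\le1$. Hence $\mathbb E|X_s-x|^2+\mathbb E|Y_s-x|^2\le C\tau$ for $s\le\tau$. Apply Doob's inequality, the Itô isometry and Jensen's inequality to each integral in $R$ separately. This gives
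$$\mathbb E\sup_{s\le\tau}|R_s|^2\le C\tau\,r^{2-\alpha}\,\tau^\eta=Cr^{2+\alpha\eta}\le Cr^{2+2\sigma}.$$
Similarly, $\mathbb E\sup_{s\le\tau}(|W_s|^2+|W_s'|^2)\le Cr^2$.

Let $D=\sup_{s\le\tau}|X_s-Y_s|$, which is square integrable. Lemma 5 with $\ell=r$ gives
$$\mathbb E\sup_{s\le\tau}|S_s|^p\le Cr^{p\sigma}(r^p+\mathbb ED^p).$$
By (4), $\mathbb ED^p\le Cr^p+Cr^{p\sigma}\mathbb ED^p$. For small $r_0$ we conclude that $\mathbb ED^p\le Cr^p$.

Consequently $\zeta=|R_\tau+S_\tau|/r$ satisfies $\mathbb E\zeta^p\le Cr^{p\sigma}$. Finally,
$$x-y+A(x)(W_\tau-W'_\tau)=(1+\delta\xi)(x-y).\qquad∎$$

## 4. The a priori estimate

**Proposition 8.** *Suppose in addition that $A$ and $b$ are Lipschitz. Let*
$$0<g\le\alpha+\eta\rho,\qquad g<1+\sigma,\qquad\gamma:=g\wedge1\le p.$$
*Then (3) holds, with a constant that does not depend on the additional Lipschitz bounds.*

*Proof.* **Step 1: the barrier.** For $v\ge0$ define
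$$\phi(v)=\int_0^1(v\wedge s)\,s^{g-2}\,ds.$$
This function is concave and nondecreasing, vanishes at $0$, and is constant on $[1,\infty)$. In particular it is subadditive, and $\phi(kv)\le k\phi(v)$ for $k\ge1$. Direct computation shows that $\phi$ is comparable to $\omega_g$, and that $\phi''(v)=-v^{g-2}$ on $(0,1)$.

We need two inequalities. The first is
$$\phi(w+vz)-\phi(w)\le C\phi(v)z^\gamma\qquad(0<v\le1,\ w\ge v/2,\ z\ge0).\tag{5}$$
For $g<1$, the left side is at most $\phi(vz)\le C(vz)^g$. For $g\ge1$, concavity bounds the slope of $\phi$ on $[v/2,\infty)$ by $2\phi(v)/v$.

The second holds for $k>0$ and $0\le q\le\rho$ with $q<\gamma$. By (T),
$$\int_{|z|>1}\phi(k|z|)\,\nu(dz)=\int_0^1\phi'(s)\,\nu\big(|z|>1\vee(s/k)\big)\,ds\le Kk^q\int_0^1\phi'(s)s^{-q}\,ds=\frac{Kk^q}{(1-q)(g-q)}.\tag{6}$$

**Step 2: the gain from the coupling.** Let $0<t\le t_0\le1$ and $r=|x-y|>0$. Suppose that $v:=rt^{-1/\alpha}\le v_0$. The constants $t_0$ and $v_0$ are chosen below, with $v_0\le r_0$ and $v_0^\alpha\le1/2$. Then $r\le v$ and $\tau=r^\alpha=v^\alpha t\le t/2$.

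Take $X,Y$ from Lemma 7, and put
$$I_1=\mathbb E\,\phi\Big(\frac{|X_\tau-Y_\tau|}{(t-\tau)^{1/\alpha}}\Big).$$
The law of $\xi$ and the formula for $\phi''$ give
$$\mathbb E\,\phi\big(v(1+\delta\xi)\big)\le\phi(v)-cv^g.$$
Since $\gamma\le p$, we have $\mathbb E\zeta^\gamma\le Cv^{\gamma\sigma}$. Also
$$\big(t/(t-\tau)\big)^{1/\alpha}\le1+Cv^\alpha\le1+Cv^{\gamma\sigma}.$$
Together with (5), these bounds give
$$I_1\le\phi(v)-cv^g+C\phi(v)v^{\gamma\sigma}.$$
The last term is $o(v^g)$ as $v\to0$. For $g>1$ this uses $g<1+\sigma$. We can therefore fix $v_0$ and $c_*>0$ such that
$$I_1\le\phi(v)-2c_*v^g.\tag{7}$$

**Step 3: the loss from a large jump.** Put
$$I_2=\int_0^\tau\mathbb E\int_{|z|>1}\phi\Big(\frac{|X_s-Y_s+(A(X_s)-A(Y_s))z|}{(t-s)^{1/\alpha}}\Big)\,\nu(dz)\,ds.$$
Let $D=\sup_{s\le\tau}|X_s-Y_s|$. The integrand is at most $\phi(C_2D^\eta|z|t^{-1/\alpha})$, where $C_2=2^{1/\alpha}(1+K)$. For $D\le1$ this follows from (C). For $D>1$ the bound equals $\max\phi$.

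Let $q=(g-\alpha)_+/\eta$. Then $q\le\rho$ and $\alpha+\eta q\ge g$. We check that $q<\gamma$.

* If $g\le1$, then $g(1-\eta)\le p(1-\eta)<\alpha$, so $q<g$.
* If $g>1$, then $p\ge1$, so $g<1+\sigma\le\alpha+\eta$ and $q<1$.

In particular $q<p$, and so $(1-\eta)q<\alpha$. By (6) and Lemma 7,
$$I_2\le C\tau\,r^{\eta q}t^{-q/\alpha}=Cv^{\alpha+\eta q}\,t^{1-(1-\eta)q/\alpha}.$$
The power of $t$ is positive. Fix $t_0$ so small that
$$I_2\le c_*v^g.\tag{8}$$

**Step 4: comparison.** Let $f$ be Lipschitz with $\|f\|_\infty\le1$. Put $u(t,x)=P_tf(x)$ and $M=2/\phi(v_0)$. Define
$$\Phi(t,x,y)=u(t,x)-u(t,y)-M\phi\big(|x-y|t^{-1/\alpha}\big),\qquad\Theta=\sup_{0<t\le t_0,\ x,y}\Phi(t,x,y)\le2.$$
We claim that $\Theta\le0$. Suppose instead that $\Theta>0$.

The functions $u(t,\cdot)$, $t\le1$, are uniformly equicontinuous. Indeed, removing the jumps of size greater than $R>1$ changes the solutions on $[0,1]$ with probability at most $\nu(|z|>R)$. After this removal, Gronwall's lemma bounds the $L^2$ distance between two solutions with the same noise by a constant times $|x-y|$.

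Hence there is $r_*>0$ such that every triple with $\Phi(t,x,y)>\Theta/2$ satisfies $r=|x-y|\ge r_*$. The number $r_*$ may depend on $f$, $\Theta$ and the Lipschitz bounds; only its positivity matters. By the choice of $M$, such a triple also satisfies $v=rt^{-1/\alpha}<v_0$. So Steps 2 and 3 apply to it.

Let $\lambda=\nu(|z|>1)$. Conditioning on the first jump of $L$ gives
$$u(t,x)=e^{-\lambda\tau}\,\mathbb Eu(t-\tau,X_\tau)+\int_0^\tau e^{-\lambda s}\,\mathbb E\int_{|z|>1}u\big(t-s,X_s+A(X_s)z\big)\,\nu(dz)\,ds.$$
The same formula holds with $y,Y$ in place of $x,X$. Subtract the two formulas, and in each term use
$$u(s,x')-u(s,y')\le\Theta+M\phi\big(|x'-y'|s^{-1/\alpha}\big).$$
The total weight multiplying $\Theta$ is $e^{-\lambda\tau}+\lambda\int_0^\tau e^{-\lambda s}ds=1$. By (7) and (8),
$$u(t,x)-u(t,y)\le\Theta+M(I_1+I_2)\le\Theta+M\phi(v)-Mc_*v^g.$$
Thus $\Phi\le\Theta-Mc_*r_*^g$ whenever $\Phi>\Theta/2$. This contradicts the definition of $\Theta$, and proves the claim.

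We have proved (3) for $t\le t_0$ and bounded Lipschitz $f$. Such functions, with $\|f\|_\infty\le1$, determine the total variation norm. Hence (3) holds for all bounded Borel $f$. For $t>t_0$, write $P_tf=P_{t_0}(P_{t-t_0}f)$. ∎

## 5. Proof of Theorems 1 and 3

### 5.1 Existence and part (b)

Let $A_\varepsilon,b_\varepsilon$ be mollifications of $A,b$ at scale $\varepsilon$. They are Lipschitz, and for small $\varepsilon$ they satisfy (C) with constant $2K$. Moreover,
$$\|A-A_\varepsilon\|_\infty\le K\varepsilon^\eta,\qquad\|b-b_\varepsilon\|_\infty\le K\varepsilon^\chi.$$
Let $X^\varepsilon$ be the corresponding solutions started at $x$.

We use the standard stability theorem for SDEs [KP, Section 5]. If bounded continuous coefficients converge uniformly, then the laws of $(X^\varepsilon,Z)$ are relatively compact in the Skorokhod space, and every limit is a weak solution of the limiting equation. This gives existence.

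Solutions have no fixed jump times. So if uniqueness in law holds, then $X^\varepsilon_t$ converges in law to $X_t$. The estimate of Proposition 8 passes to the limit for bounded continuous $f$, and hence holds for bounded Borel $f$.

If the exponent in (b) is at most $1$, it is admissible in Proposition 8. If it exceeds $1$, use any $g$ with $1<g<\min(1+\sigma,\alpha+\eta\rho)$, which gives the same modulus. This proves (b).

### 5.2 A comparison lemma

Assume now that $p(1-\eta)<1$. Condition (N) persists if $\alpha$ is replaced by $\alpha'<\alpha$: multiply $\nu_r$ by $r^{\alpha-\alpha'}$. For the proof of (a) we may therefore assume
$$\max\{p(1-\eta),\,1-\chi\}<\alpha<1.$$
By (N), $\int_{|z|\le r}|z|^p\,\nu(dz)\ge cr^{p-\alpha}$. The left side tends to $0$ with $r$, so $p>\alpha$. Fix $\gamma\in(\alpha,p\wedge1)$. The noise $Z^\circ$ satisfies (T) for every $\rho$, so Proposition 8 applies to the truncated equation with $g=\gamma$.

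**Lemma 9.** *Let $\bar A,\bar b$ be Lipschitz, satisfy (C), and obey*
$$\|A-\bar A\|_\infty\le K\varepsilon^\eta,\qquad\|b-\bar b\|_\infty\le K\varepsilon^\chi.$$
*Let $\bar P$ be the semigroup of their truncated equation. Let $X$ be any weak solution of the truncated equation for $A,b$, with any initial law. There is a constant $\ell_0>0$ such that, for $0<\varepsilon\le\ell\le\ell_0$, $\ell^\alpha\le t\le1$ and $0<\theta\le\gamma$,*
$$|\mathbb Ef(X_t)-\mathbb E\bar P_tf(X_0)|\le[f]_\theta\,\ell^\theta+C\|f\|_\infty(\varepsilon/\ell)^{\gamma-\alpha}.$$

*Proof.* Let $l\in[\varepsilon,\ell_0]$, and let $[s,s']$ have length at most $l^\alpha$. On this interval, let $Y$ solve the equation with coefficients $\bar A,\bar b$, with the same noise as $X$ and with $Y_s=X_s$. Put $D=\sup_{[s,s']}|X-Y|$.

Lemma 5 gives $\mathbb ED^p\le Cl^{p\sigma}(l^p+\mathbb ED^p)$. So $\mathbb ED^p\le l^p$ if $\ell_0$ is small. For bounded $F$ and $0<\theta'\le\gamma$, it follows that
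$$|\mathbb EF(X_{s'})-\mathbb E\bar P_{s'-s}F(X_s)|\le[F]_{\theta'}\,l^{\theta'}.\tag{9}$$

Put $s_0=0$ and $s_{k+1}=\min(t,\ell^\alpha+k\varepsilon^\alpha)$ for $k\ge0$. We telescope the sequence $\mathbb E\bar P_{s_k}f(X_{t-s_k})$. By (9) with $l=\ell$, the first difference is at most $[f]_\theta\ell^\theta$.

For the other differences, use (9) with $l=\varepsilon$ and $\theta'=\gamma$. Proposition 8 gives $[\bar P_sf]_\gamma\le Cs^{-\gamma/\alpha}\|f\|_\infty$. Since $\gamma>\alpha$, these differences add up to at most
$$C\|f\|_\infty\sum_{k\ge0}\big((\ell/\varepsilon)^\alpha+k\big)^{-\gamma/\alpha}\le C\|f\|_\infty(\varepsilon/\ell)^{\gamma-\alpha}.\qquad∎$$

### 5.3 Part (a)

**Uniqueness for the truncated equation.** Let $X$ be a weak solution with filtration $(\mathcal F_s)$. Let $\bar P^\varepsilon$ be the truncated semigroup for $A_\varepsilon,b_\varepsilon$. Apply Lemma 9 with $\ell=\sqrt\varepsilon$ to $X_{s+\cdot}$, conditioned on an arbitrary event of $\mathcal F_s$ of positive probability. For bounded Lipschitz $f$ and $0<t\le1$ we get
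$$\mathbb E[f(X_{s+t})\mid\mathcal F_s]=\lim_{\varepsilon\to0}\bar P^\varepsilon_tf(X_s).$$
So $X$ is a Markov process whose transition function does not depend on the choice of solution.

**Density for the truncated equation.** By the Markov property, it suffices to treat a fixed $t\in(0,1]$ and $X_0=x$. Choose $\kappa>0$ so small that (B) still holds with the exponents
$$\eta'=\eta/(1+2\kappa),\qquad\chi'=\chi/(1+2\kappa).$$
After enlarging $K$, condition (C) also holds with these exponents.

For small $h\in\mathbb R^d\setminus\{0\}$, the process $X+h$ solves the truncated equation with coefficients $A(\cdot-h)$ and $b(\cdot-h)$. Take
$$\bar A=A_{|h|},\qquad\bar b=b_{|h|},\qquad\varepsilon=|h|^{1+2\kappa},\qquad\ell=|h|^{1+\kappa}.$$
Then $|h|^\eta=\varepsilon^{\eta'}$ and $|h|^\chi=\varepsilon^{\chi'}$. So Lemma 9, with exponents $\eta',\chi'$, applies to both $X$ and $X+h$. Combining it with the bound on $[\bar P_tf]_\gamma$, we obtain
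$$|\mathbb Ef(X_t+h)-\mathbb Ef(X_t)|\le2[f]_\theta|h|^{\theta(1+\kappa)}+C_t\|f\|_\infty\big(|h|^{\kappa(\gamma-\alpha)}+|h|^\gamma\big).$$
Fix $\theta>0$ with $\theta(1+\kappa)\le\min\{\kappa(\gamma-\alpha),\gamma\}$. Then
$$|\mathbb Ef(X_t+h)-\mathbb Ef(X_t)|\le C_t\big(\|f\|_\infty+[f]_\theta\big)|h|^{\theta(1+\kappa)}.\tag{10}$$
After enlarging $C_t$, this holds for all $h$.

Let $m$ be the law of $X_t$, and let $k_s$ be the centred Gaussian density with covariance $s^2I$, for $s\le1$. If $|F|\le1$, then $f=F*k_s$ satisfies $\|f\|_\infty+[f]_\theta\le Cs^{-\theta}$. Integrate (10) against $k_s(h)\,dh$ and take the supremum over $F$. This gives
$$\|m*k_{\sqrt2s}-m*k_s\|_{L^1}\le C_t\,s^{\theta\kappa}.$$
So $m*k_{2^{-n/2}}$ is a Cauchy sequence in $L^1$. It converges weakly to $m$, and hence $m$ has a density.

**The full equation.** Given a weak solution of (1), enlarge its filtration at time $0$ by the whole path of $L$. The process $Z^\circ$ remains a Lévy process in the enlarged filtration.

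Conditionally on $L$, the process $X$ solves the truncated equation between the jump times of $L$. At those times it jumps by $A(X_-)\Delta L$. Its conditional law is therefore uniquely determined. Almost surely $t$ is not a jump time of $L$, so the conditional law of $X_t$ is absolutely continuous. Averaging over $L$ proves (a).

This completes the proof of Theorem 3, and hence of Theorem 1. ∎

## 6. Proof of Theorem 4

Put $g=\alpha(1+\eta)\le1$, and note that $\alpha<1$. We treat both choices of $a$ together. Each is $\eta$-Hölder and compactly supported. Constants in this section may depend on $a$ and on a fixed time horizon.

Let $Q_s$, $\pi_s$ and $\nu^1(dz)=c|z|^{-1-\alpha}dz$ be the semigroup, density and Lévy measure of $Z^1$.

**Step 1: an integral equation.** For $x\in\mathbb R$, the solution started at $xe_1$ is explicit:
$$X_t^1=x+Z^1_t,\qquad X_t^2=J_t+Z_t^2,\qquad J_t=\sum_{s\le t}a(x+Z^1_{s-})\,\Delta Z^1_s.$$
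The sum converges absolutely. With $w_t(x)=\mathbb Ee^{iJ_t}$, independence gives
$$P_tf(xe_1)=e^{-t}\operatorname{Re}w_t(x).$$
Define
$$\mathcal Bh(x)=\int\big(e^{ia(x)z}-1\big)\,h(x+z)\,\nu^1(dz),\qquad F=|a|^\alpha.$$
Then $\|\mathcal Bh\|_\infty\le C\|h\|_\infty$, the function $\mathcal Bh$ vanishes outside the support of $a$, and $\mathcal B1=-F$.

Since $J$ is a pure-jump process of finite variation,
$$e^{iJ_t}-1=\sum_{s\le t}\big(e^{i\Delta J_s}-1\big)\,e^{i(J_t-J_s)}.$$
Take expectations, using the strong Markov property at the jump times and the compensation formula. This is allowed because $\int(1\wedge|z|)\,\nu^1(dz)<\infty$. We get $w_t=1+\int_0^tQ_s\mathcal Bw_{t-s}\,ds$. Hence $h_t=1-w_t$ satisfies
$$h_t=\int_0^tQ_sF\,ds+\int_0^tQ_s\mathcal Bh_{t-s}\,ds.\tag{11}$$

**Step 2: the second term has modulus $o(\omega_g)$.** We have $|h_t|\le2$. Since $F$ and $\mathcal Bh_s$ are bounded with a fixed compact support, (11) gives $\|h_t\|_{L^1}\le C$. Therefore $\int|z|^{-\alpha}|h_t(x+z)|\,dz\le C$. Using $|e^{ia(x)z}-e^{ia(y)z}|\le C|x-y|^\eta|z|$, we obtain
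$$|\mathcal Bh_t(x)-\mathcal Bh_t(y)|\le C|x-y|^\eta+C\sup_z|h_t(x+z)-h_t(y+z)|.\tag{12}$$

We next record a smoothing property. Let $0\le q<1$, and let $G_s$ be functions with $\|G_s\|_\infty+[G_s]_q\le C$. Scaling, the identity $\int\pi_s'=0$ and the standard bound $|\pi_1'(y)|\le C(1+|y|)^{-2-\alpha}$ give
$$\|(Q_sG_s)'\|_\infty\le Cs^{-(1-q)/\alpha}.$$
So, for $r=|x-y|\le1$,
$$\int_0^t|Q_sG_s(x)-Q_sG_s(y)|\,ds\le C\int_0^t\min\{r^q,\,rs^{-(1-q)/\alpha}\}\,ds\le C\omega_{\alpha+q}(r).\tag{13}$$
The last inequality follows by splitting the integral at $s=r^\alpha$.

We apply (13) three times. All bounds are uniform on bounded time intervals.

1. With $q=0$, equation (11) shows that $h_t$ is $\alpha$-Hölder.
2. By (12), $\mathcal Bh_t$ is then $\alpha\eta$-Hölder, and so is $F$. Hence $h_t$ has modulus $C\omega_g$.
3. Fix $q$ with $\alpha\eta<q<\min(\eta,g)$. By (12), $\mathcal Bh_t$ is $q$-Hölder. Hence the second term in (11) has modulus $C\omega_{\alpha+q}$.

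Since $\alpha+q>g$ and $g\le1$, we have $\omega_{\alpha+q}(r)=o(\omega_g(r))$ as $r\to0$.

**Step 3: the first term.** By scaling, $\int_0^\infty\pi_s(y)\,ds=c_\alpha|y|^{\alpha-1}$ with $0<c_\alpha<\infty$. The function $\int_t^\infty Q_sF\,ds$ is Lipschitz, because $\|(Q_sF)'\|_\infty\le Cs^{-2/\alpha}\|F\|_{L^1}$. Since $r=o(\omega_g(r))$, it follows that
$$h_t(0)-h_t(-r)=c_\alpha E(r)+o(\omega_g(r)),$$
where
$$E(r)=\int\big(|y|^{\alpha-1}-|y+r|^{\alpha-1}\big)F(y)\,dy.$$
The number $E(r)$ is real. It remains to show that $|E(r)|\ge c\,\omega_g(r)$ for small $r$.

First let $a(s)=(1-|s-1|)_+^\eta$. Then $F$ vanishes on $(-\infty,0]$ and equals $y^{\alpha\eta}$ on $[0,1]$. The integrand is nonnegative, so for $r\le1/2$,
$$E(r)\ge c\,r\int_r^1y^{g-2}\,dy\ge c\,\omega_g(r).$$

Now let $\alpha<1/2$, and let $a\in C_c^\infty$ equal the identity near $0$. The function $F(y)-|y|^\alpha$ vanishes near $0$, and $|y|^{2\alpha-2}$ is integrable at infinity. So replacing $F$ by $|y|^\alpha$ changes $E(r)$ by $O(r)$. By scaling,
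$$E(r)=\Gamma r^{2\alpha}+O(r),\qquad\Gamma=\int\big(|y|^{\alpha-1}-|y+1|^{\alpha-1}\big)|y|^\alpha\,dy,$$
and the last integral converges absolutely. Write $|y|^{\alpha-1}=(1-\alpha)\int_{|y|}^\infty R^{\alpha-2}\,dR$ and apply Fubini's theorem:
$$\Gamma=(1-\alpha)\int_0^\infty R^{\alpha-2}\Big(\int_{-R}^R|y|^\alpha\,dy-\int_{-1-R}^{-1+R}|y|^\alpha\,dy\Big)\,dR.$$
Among intervals of a given length, the centred one strictly minimises the integral of $|y|^\alpha$. So $\Gamma<0$, which completes the proof. ∎
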